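# White noise, Gaussian analytic functions and the Schwarz lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardenet and Hardy proved that five time-frequency transforms extend continuously to white noise and map it to the planar, hyperbolic and spherical Gaussian analytic functions. Their proof combines a template theorem with the generating functions of five families of orthogonal polynomials. We give one argument for all five cases, which uses nothing about the polynomials except their orthogonality. The transform of the $k$-th basis function has a zero of order $k$, so the Schwarz lemma gives the extension to white noise, and Parseval's identity gives the law. The argument applies to every weight with an exponential moment.

## 1. The theorem

Let $\mathcal A(\Lambda)$ be the space of holomorphic functions on an open set $\Lambda$, with locally uniform convergence. A *Gaussian analytic function* (GAF) is a random element $F$ of $\mathcal A(\Lambda)$ whose finite-dimensional marginals are centred, circularly symmetric complex Gaussian vectors. Point evaluations generate the Borel σ-field of $\mathcal A(\Lambda)$, so the covariance $\mathbb E\,F(z)\overline{F(w)}$ determines the law of $F$.

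Let $H$ be a separable complex Hilbert space with orthonormal basis $f_0,f_1,\dots$, finite or infinite. Inner products are linear in the second variable. Following [BH], let $\Theta$ be the completion of $H$ for the norm
$$\|f\|_\Theta^2=\sum_k\frac{|\langle f_k,f\rangle|^2}{1+k^2}.$$
The *white noise associated with $(f_k)$* is $\xi=\sum_k\xi_kf_k$, where the $\xi_k$ are independent $N_{\mathbb C}(0,1)$ variables.

The main result of [BH] has an abstract part (their Proposition 3.3 and Theorem 3.4) and a concrete part (their Table 1, that is, Theorems 2.1–2.5). We prove both.

**Theorem A (the template).** *The series $\xi$ converges almost surely in $\Theta$. For $f\in H$, the variable $\langle f,\xi\rangle:=\sum_k\langle f,f_k\rangle\xi_k$ has law $N_{\mathbb C}(0,\|f\|^2)$.*

*Let $\Lambda\subset\mathbb C\cup\{\infty\}$ be open, and let $\Psi_k\in\mathcal A(\Lambda)$ satisfy*
$$C_K:=\sup_{z\in K}\sum_k(1+k^2)|\Psi_k(z)|^2<\infty\quad\text{for every compact }K\subset\Lambda.\tag{C}$$
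*Then $Lf=\sum_k\langle f_k,f\rangle\Psi_k$ extends uniquely to a continuous linear map $\Theta\to\mathcal A(\Lambda)$. Almost surely $L\xi=\sum_k\xi_k\Psi_k$ in $\mathcal A(\Lambda)$, and this is the GAF with covariance $\sum_k\Psi_k(z)\overline{\Psi_k(w)}$.*

The three invariant GAFs are $G(z)=\sum_k\xi_k\gamma_kz^k$, with $\gamma_k\ge0$ as in the table below. They have covariance $\Phi(z\bar w)$, where $\Phi(t)=\sum_k\gamma_k^2t^k$.

| Geometry | $\Lambda$ | $\gamma_k^2$ | $\Phi(t)$ | $\kappa$ |
|---|---|---|---|---|
| planar | $\mathbb C$ | $1/k!$ | $e^t$ | $0$ |
| hyperbolic, $\alpha>-1$ | $\mathbb D$ | $\Gamma(k+\alpha+1)/k!$ | $\Gamma(\alpha+1)(1-t)^{-\alpha-1}$ | $1$ |
| spherical, $N\in\mathbb N$ | $\mathbb C$ | $\binom Nk$ | $(1+t)^N$ | $-1$ |

The five transforms act on $H=L^2(\mu)$ by
$$Lf(z)=\int f(x)\,g_z(x)\,d\mu(x),\qquad z\in\Lambda.\tag{1}$$

| Case | Geometry | $\mu$ | $g_z(x)$ | Base point |
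|---|---|---|---|---|
| Hermite | planar | $dx$ on $\mathbb R$ | $\pi^{-1/4}e^{-z^2/2+\sqrt2xz-x^2/2}$ | $b=0$ |
| Laguerre | hyperbolic | $dx$ on $(0,\infty)$ | $(1-z)^{-\alpha-1}x^{\alpha/2}e^{-\frac x2\frac{1+z}{1-z}}$ | $b=0$ |
| Charlier | planar | counting on $\mathbb N$ | $\gamma_xz^x$ | $b>0$ |
| Meixner | hyperbolic | counting on $\mathbb N$ | $\gamma_xz^x$ | $0<b<1$ |
| Krawtchouk | spherical | counting on $\{0,\dots,N\}$ | $\gamma_xz^x$ | $b>0$ |

In each case $f_k=p_kg_b$, where the $p_k$ are the real orthonormal polynomials of the weight $g_b^2\,d\mu$. These are, by definition, the Hermite, Laguerre, Charlier, Meixner and Krawtchouk functions. We take the leading coefficient of $p_k$ positive, except in the Laguerre case, where it has the usual sign $(-1)^k$.

**Theorem B (the five transforms).** *In each of the five cases:*

1. *$L$ extends uniquely to a continuous linear map $\Theta\to\mathcal A(\Lambda)$, and $L\xi$ has the law of $G$.*
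2. *$Lf_k=\gamma_k\,j\,\tau^k$, where*
$$j(z)=\frac{\Phi(bz)}{\sqrt{\Phi(0)\Phi(b^2)}},\qquad \tau(z)=\frac{z-b}{1-\kappa bz}.$$
3. *The zeros of $L\xi$ are invariant in law under the isometries of the geometry. So are the zeros of the Gaussian short-time Fourier transform of $\xi$ (Hermite case) and, in the upper half-plane, those of its Daubechies–Paul wavelet transform (Laguerre case). In the hyperbolic cases with $\alpha=0$, the zeros are determinantal with respect to Lebesgue measure. The kernel is $1/(\pi(1-z\bar w)^2)$ in the disc and $-1/(\pi(z-\bar w)^2)$ in the half-plane.*

**Correspondence with [BH].** Their parameters are $\beta=\alpha/2$, $a=b^2$, $c=b^2$ and $p=b^2/(1+b^2)$. Their space $H^2(\mathbb R)$ is identified here with $L^2(0,\infty)$ by the Fourier transform. In the three discrete cases their $f_k$ is $(-1)^k$ times ours, and in all five cases they apply (1) to $\bar f$. Neither difference matters, since sign changes and conjugation preserve $\|\cdot\|_\Theta$ and the law of $\xi$.

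With their signs, part 2 gives in the Charlier and Meixner cases
$$\gamma_k\,e^{\sqrt a z-a/2}(\sqrt a-z)^k\qquad\text{and}\qquad \gamma_k(1-c)^{(\alpha+1)/2}\frac{(\sqrt c-z)^k}{(1-\sqrt c\,z)^{k+\alpha+1}}.$$
These correct two misprinted formulas in the arXiv version of [BH], which fail already for $k=0$, $z=0$.

## 2. Previous proofs and what is new

The Hermite case is due to Bardenet, Flamant and Chainais [BFC], with white noise taken as a tempered distribution. Abreu, Haimi, Koliander and Romero [AHKR] found the wavelet case independently of [BH]. They use an isometry onto a weighted Bergman space, which requires $\alpha>0$ in our notation. Haimi, Koliander and Romero [HKR] describe the short-time Fourier transform of white noise through its covariance. In the finite-dimensional Krawtchouk case, the law is immediate from unitary invariance [BH, PB1].

These arguments do not give the continuous extension to $\Theta$ in infinite dimensions. That extension is equivalent to (C), a condition that depends on the basis and even on its ordering.

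To my knowledge, the only proof of the full theorem is that of [BH], whose construction of white noise is also used in the survey [PB2]. It sets up the noise through Gross's theory of abstract Wiener spaces and then treats the five cases separately. For each case it quotes a generating function and a norm formula, and sums a series to identify the transform. Each discrete case also needs a Möbius change of variable and an invariance property of $G$.

**The new step is to obtain (C) without computing $Lf_k$.** Orthogonality forces a zero of order $k$, and the Schwarz lemma then forces geometric decay. This has three consequences.

- The extension and the law follow in all five cases from one proposition, a Gaussian integral and a Gamma integral. No generating function, norm formula or invariance property is used.
- The formulas for $Lf_k$ follow afterwards from the same zeros, by uniqueness of a Cholesky factorisation.
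- The proposition is not restricted to classical polynomials.

The ingredients themselves are old. The Cauchy–Schwarz estimate in Section 3 is that of [BH], written in coordinates so that Gross's theorem is not needed. Identifying a GAF by its kernel is standard [HKPV, AHKR]. The vanishing of Fourier transforms of orthogonal polynomials is familiar from Ignjatović's chromatic expansions; see [Z]. The common exponential structure of these weights goes back to Meixner [M].

Beyond textbook facts we quote one result, which [BH] also quote. It concerns $G$ alone and is used only for the determinantal assertion.

> **Peres–Virág [PV].** The zeros of $\sum_k\xi_kz^k$ in $\mathbb D$ have joint intensities $\det\big[1/(\pi(1-z_i\bar z_l)^2)\big]_{i,l}$ with respect to Lebesgue measure.

## 3. Proof of Theorem A

In coordinates, $\Theta$ is the space of sequences $u$ with $\sum_k|u_k|^2/(1+k^2)<\infty$, and $u=\sum_k u_kf_k$ in $\Theta$. By Cauchy–Schwarz,
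$$\sup_K\Big|\sum_{k=m}^nu_k\Psi_k\Big|^2\le C_K\sum_{k=m}^n\frac{|u_k|^2}{1+k^2}.$$
So $Lu:=\sum_k u_k\Psi_k$ converges in $\mathcal A(\Lambda)$ for every $u\in\Theta$, and is continuous in $u$. The extension is unique because $H$ is dense.

Since $\mathbb E\sum_k|\xi_k|^2/(1+k^2)<\infty$, almost surely $\xi\in\Theta$, and we may take $u=\xi$. The laws of $\langle f,\xi\rangle$ and of $(L\xi(z_1),\dots,L\xi(z_m))$ are as stated, because the partial sums are Gaussian and their covariances converge. ∎

## 4. The main argument

Let $\mu$ be a nonzero σ-finite measure on a Borel subset of $\mathbb R$, and let $\Lambda\subset\mathbb C$ be a simply connected domain. Call $g_z(x)$ an *exponential window based at $b\in\Lambda$* if:

- it is measurable in $x$ and holomorphic in $z\in\Lambda$, and $\|g_z\|_{L^2(\mu)}$ is locally bounded;
- $g_b>0$, and for $z$ near $b$,
$$g_z(x)=e^{\rho(z)+x\sigma(z)}g_b(x),\tag{2}$$
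where $\rho,\sigma$ are holomorphic, $\rho(b)=\sigma(b)=0$ and $\sigma'(b)\ne0$.

The values of $\sigma$ cover a neighbourhood of $0$, so $e^{\varepsilon|x|}g_b\in L^2(\mu)$ for some $\varepsilon>0$. Hence the real orthonormal polynomials $p_k$ of $g_b^2\,d\mu$ exist.

The functions $f_k=p_kg_b$ are complete, by the usual argument. If $f$ is orthogonal to all of them, the Fourier transform of the measure $fg_b\,d\mu$ is holomorphic in a strip around $\mathbb R$ and has all derivatives zero at $0$. So it vanishes, and $f=0$.

**Proposition.** *For any exponential window, the transform (1) extends uniquely to a continuous linear map $\Theta\to\mathcal A(\Lambda)$, and $L\xi$ is the GAF with covariance $\int g_z\overline{g_w}\,d\mu$.*

*Proof.* We have $\int|fg_z|\,d\mu\le\|f\|\,\|g_z\|$. By Cauchy's formula and Fubini's theorem, $Lf$ is therefore holomorphic and can be differentiated under the integral sign. The same bound shows that $L:H\to\mathcal A(\Lambda)$ is continuous. Put $\Psi_k=Lf_k$, so that $Lf=\sum_k\langle f_k,f\rangle\Psi_k$ and $|\Psi_k(z)|\le\|g_z\|$.

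*Orthogonality.* By (2), $\partial_z^ng_z|_{z=b}=Q_ng_b$, where $Q_n$ is a polynomial with leading term $\sigma'(b)^nx^n$. Thus, with $\ell_k$ the leading coefficient of $p_k$,
$$\Psi_k^{(n)}(b)=\int p_kQ_n\,g_b^2\,d\mu=\begin{cases}0,&n<k,\\ \sigma'(b)^k/\ell_k,&n=k.\end{cases}\tag{3}$$

*Schwarz lemma.* Let $\omega$ map $\Lambda$ conformally onto $\mathbb C$ or $\mathbb D$, with $\omega(b)=0$. In the five cases, take $z-b$ or $(z-b)/(1-bz)$. Given a compact $K\subset\Lambda$, choose $0<r<R$ such that $K\subset\{|\omega|\le r\}$ and $\{|\omega|\le R\}$ is compact. Let $M$ bound $\|g_z\|$ on the latter set. By (3), $\Psi_k/\omega^k$ is holomorphic, so the maximum principle gives
$$\sup_K|\Psi_k|\le M\,(r/R)^k.\tag{4}$$
Hence (C) holds and Theorem A applies.

*Parseval.* Since $f_k$ is real, $\Psi_k(z)=\langle f_k,g_z\rangle$. The covariance of $L\xi$ is therefore
$$\sum_k\Psi_k(z)\overline{\Psi_k(w)}=\int g_z\overline{g_w}\,d\mu.\tag{5}$$
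∎

**Proof of Theorem B, part 1.** It suffices to check (2) and the identity
$$\int g_z\overline{g_w}\,d\mu=\Phi(z\bar w),\tag{6}$$
which also shows that $\|g_z\|$ is locally bounded.

*The three discrete cases.* Take $\rho=0$ and $\sigma=\log(z/b)$. Identity (6) is the definition of $\Phi$.

*Hermite.* Take $\rho=-z^2/2$ and $\sigma=\sqrt2z$. The integral in (6) is Gaussian and equals $e^{-(z^2+\bar w^2)/2}e^{(z+\bar w)^2/2}=e^{z\bar w}$.

*Laguerre.* Take $\rho=-(\alpha+1)\log(1-z)$ and $\sigma=-z/(1-z)$. The number
$$s=\frac12\,\frac{1+z}{1-z}+\frac12\,\frac{1+\bar w}{1-\bar w}=\frac{1-z\bar w}{(1-z)(1-\bar w)}$$
has positive real part, and $\int_0^\infty x^\alpha e^{-sx}dx=\Gamma(\alpha+1)s^{-\alpha-1}$ gives (6). The principal branches match by continuity from $z=w=0$. ∎

## 5. The images of the basis functions

**Proof of Theorem B, part 2.** Put $B_k=\gamma_kj\tau^k$. In the spherical case $k\le N$, and $B_k$ is a polynomial. For every real $b\in\Lambda$ we have the standard identity
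$$\sum_kB_k(z)\overline{B_k(w)}=j(z)\overline{j(w)}\,\Phi\big(\tau(z)\overline{\tau(w)}\big)=\Phi(z\bar w).\tag{7}$$
For $\kappa=0$, it follows by expanding $(z-b)(\bar w-b)$. For $\kappa=\pm1$, it follows by raising
$$1-\kappa\,\tau(z)\overline{\tau(w)}=\frac{(1-\kappa b^2)(1-\kappa z\bar w)}{(1-\kappa bz)(1-\kappa b\bar w)}$$
to the power $-\alpha-1$ or $N$, respectively.

By (5), (6) and (7),
$$\sum_k\Psi_k(z)\overline{\Psi_k(w)}=\sum_kB_k(z)\overline{B_k(w)}.$$
Both sides converge locally uniformly in $z$. The left side does so by (4). The right side is a finite sum or $j(z)$ times a convergent power series in $\tau(z)$.

Both $\Psi_k$ and $B_k$ vanish to order $k$ at $b$, with positive $k$-th derivative there. For $\Psi_k$ this is (3) with our sign convention. For $B_k$ it holds because $j(b)>0$ and $\tau'(b)>0$.

Suppose that $\Psi_k=B_k$ for $k<n$. Cancel these terms and differentiate $n$ times at $z=b$. One term survives on each side:
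$$\Psi_n^{(n)}(b)\,\overline{\Psi_n(w)}=B_n^{(n)}(b)\,\overline{B_n(w)}.$$
So $\Psi_n=\lambda B_n$ with $\lambda>0$, and substituting this back gives $\lambda^2=1$. By induction, $\Psi_n=B_n$ for all $n$. ∎

## 6. The zeros

Part 3 follows from part 1 by the usual arguments, which we include for completeness.

**Proof of Theorem B, part 3.** By (7), the GAF $j\cdot(G\circ\tau)=\sum_k\xi_kB_k$ has the law of $G$ for every real $b\in\Lambda$. Its zeros are almost surely the preimages under $\tau$ of the zeros of $G$. In the plane and the disc this holds because $j$ does not vanish. On the sphere it follows by factoring the polynomial $G$.

The functions $G(e^{i\theta}z)$ and $\overline{G(\bar z)}$ also have the law of $G$. The maps $\tau$, the rotations and conjugation generate the isometry group. So the zeros of $G$, and hence those of $L\xi$, are invariant in law.

The Gaussian short-time Fourier transform at time $u$ and frequency $v$ has the kernel
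$$\pi^{-1/4}e^{-(x-u)^2/2-ivx}=e^{(z^2-u^2)/2}g_z(x),\qquad z=(u-iv)/\sqrt2 .$$
The Daubechies–Paul wavelet has Fourier transform proportional to $x^{\alpha/2}e^{-x}$ on $(0,\infty)$. Up to a constant, its transform at time $-u$ and scale $s$ has the frequency-domain kernel
$$s^{(\alpha+1)/2}x^{\alpha/2}e^{i\zeta x}=s^{(\alpha+1)/2}(1-\varphi(\zeta))^{\alpha+1}g_{\varphi(\zeta)}(x).$$
Here $\zeta=u+is$, and $\varphi(\zeta)=(2\zeta-i)/(2\zeta+i)$ maps the upper half-plane conformally onto $\mathbb D$.

Each of these two transforms is thus $L$ after a change of variable, multiplied by a deterministic factor with no zeros. This holds on $H$, and by continuity on $\Theta$. Both changes of variable carry isometries to isometries, so the zeros are again invariant.

For $\alpha=0$ we have $G=\sum_k\xi_kz^k$, and the Peres–Virág theorem gives the kernel in the disc. Pulling back by $\varphi$ multiplies the joint intensities by $\prod_i|\varphi'(\zeta_i)|^2$. The kernel in the half-plane is therefore
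$$\frac{\varphi'(\zeta)\overline{\varphi'(\eta)}}{\pi\big(1-\varphi(\zeta)\overline{\varphi(\eta)}\big)^2}=\frac{-1}{\pi(\zeta-\bar\eta)^2}.$$
∎

## 7. Beyond classical polynomials

In their closing section, Bardenet and Hardy propose going beyond classical orthogonal polynomials. The Proposition does so, since it needs no generating function.

**Corollary.** *Let $0<r_0\le\infty$, and let $\mu$ be a probability measure on $\mathbb R$ with $\int e^{2r|x|}d\mu<\infty$ for all $0<r<r_0$. Let $\Theta$ and $\xi$ be associated with its orthonormal polynomials. Then the Laplace transform $Lf(z)=\int f(x)e^{zx}d\mu(x)$ extends continuously to $\Theta$, and $L\xi$ is the GAF on $\{|\operatorname{Re}z|<r_0\}$ with covariance $\int e^{(z+\bar w)x}d\mu(x)$.*

*Proof.* The function $g_z(x)=e^{zx}$ is an exponential window based at $0$. ∎
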